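# Thin presentation of knots and spines: simpler proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deruelle and Matignon proved two theorems about a knot $K$ in a closed 3-manifold $M$ on which some Dehn surgery gives $S^3$. If $M$ has no lens space summand, a thin presentation of $K$ relative to a spine has no local minimum. If $M$ is a lens space and an essential thin presentation of $K$ begins with a local maximum, then $K$ is a 0- or 1-bridge braid. We give simpler proofs of both. The first comes from compressing a single sphere. For lens spaces of order at least three, the second comes from a finger move, which shows that the first maximum is never essential, whatever the knot. Cerf theory is needed only for $\mathbb RP^3$.

**AMS Classification** 57M25; 57N10

**Keywords** Dehn surgery, lens space, spine, thin presentation

## 1 Introduction

Throughout, 3-manifolds are connected and orientable, and a lens space is an $L(p,q)$ with $p\ge2$. A *Dehn surgery* on a knot removes a tubular neighbourhood and glues in another solid torus. We consider knots, in a closed 3-manifold $M$, on which some surgery gives $S^3$.

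Write $M$ as a ball with identifications on its boundary. The image of the boundary is a *spine*, and the concentric spheres define a height function. Following Gabai's construction in $S^3$ [6], Deruelle and Matignon [4] used this function to define *thin presentations* of knots in $M$. Their first result concerns the generic case.

**Theorem 1.1** [4] *Let $M$ be a closed 3-manifold, other than $S^3$ and $S^2\times S^1$, with no lens space summand. If a knot $K\subset M$ yields $S^3$ by Dehn surgery, then its thin presentations, for any spine, have only local maxima.*

In a lens space, the Berge conjecture [2] predicts that such a knot is a *0- or 1-bridge braid*: a braid in a Heegaard solid torus, lying on the boundary except for at most one bridge. The conjecture is still open; see [11]. The main part of [4] proves the following theorem. An *essential* thin presentation is obtained from a thin one by pushing maxima onto the spine for as long as possible.

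**Theorem 1.2** [4] *Let $K$ be a knot in a lens space which yields $S^3$ by Dehn surgery. If an essential thin presentation of $K$, for some standard spine, begins with a local maximum, then $K$ is a 0- or 1-bridge braid.*

We deduce it from two more precise statements.

**Proposition 1.3** *If $p\ge3$, no essential thin presentation of any knot in $L(p,q)$ begins with a local maximum.*

**Proposition 1.4** *Let $K\subset\mathbb RP^3$ yield $S^3$ by Dehn surgery and meet the standard spine minimally. If one of the strings into which the spine cuts $K$ has a bridge disk, then $K$ is the core of a Heegaard solid torus.*

Thus for $p\geq 3$ the hypothesis of Theorem 1.2 is never satisfied, for a reason unrelated to surgery.

The proofs in [4] compare two families of level spheres by Cerf theory and then apply the combinatorial theorem of Gordon and Luecke [8]. Proposition 1.3 needs neither tool. The spine has at least three sheets along its core, so a crossing can be pushed to the core and undone there. This is the familiar mechanism by which links embed in a book with three pages; see Dynnikov [5].

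For Theorem 1.1 we replace one family of spheres by a single incompressible planar surface, which removes Cerf theory. The idea of obtaining such a surface from a thin presentation is due to Thompson [12], and for tangles to Bachman and Schleimer [1].

For Proposition 1.4 we keep the strategy of [4] and [8], including the final study of two saddles, and shorten it by counting intersections with projective planes. The case with only maxima is attributed in [4] to earlier work. The proposition also follows from the Floer-theoretic theorem of [9], which our proof does not use. No lemma of [4] is used anywhere.

Section 2 gives the definitions and the quoted results. Section 3 proves Theorem 1.1. Section 4 proves Proposition 1.3 and needs only the first subsection of Section 2. Section 5 proves Proposition 1.4 and Theorem 1.2. Section 6 discusses variants of the definition of thinness.

## 2 Preliminaries

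Let $X$ be the exterior of a knot $K$ in $M\ne S^3$. When $K$ yields $S^3$, we write $k\subset S^3$ for the core of the surgery. Its exterior is also $X$.

### Thin presentation of knots in closed 3-manifolds

Let $\pi\colon B\to M$ be the quotient map of the ball, and $\Sigma=\pi(\partial B)$ the spine. The *height* is the distance to $\partial B$. In a *Morse presentation*, $K$ misses the centre of $B$, crosses $\Sigma$ transversally away from its singular set, and has non-degenerate critical points at distinct heights. The *complexity* is the sum, over the critical points, of the number of points of $K$ on a level sphere just below.

Let $s$ be the least value of $|K\cap\Sigma|$ over all Morse presentations. A *thin presentation* has $|K\cap\Sigma|=s$, and its complexity cannot be lowered by an isotopy in $M-\Sigma$. This is how the term is used in [4]: see the proof of Lemma 5.1 there, and Section 6 below.

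If $K$ yields $S^3$ then $s\ge1$, since otherwise $K$ lies in a ball and $M$ is a summand of $S^3$. Cutting along $\Sigma$ gives a tangle $T\subset B$ of $s$ arcs, called *strings*. A *bridge disk* for a string $\alpha$ is a disk in $B$, otherwise disjoint from $T$, bounded by $\alpha$ and an arc $b\subset\partial B$. The tangle is *trivial* if its strings have disjoint bridge disks.

A presentation *begins with a local maximum* if its lowest critical point is a maximum. The string through that point then has no other critical point. It has a bridge disk, obtained by extending downwards a small disk under the maximum.

### Thin presentation of knots in $S^3$

Suppose $k$ is non-trivial, and put it in Gabai's thin presentation for a height function $f$. Take level spheres $\widehat P_\lambda$, $0\le\lambda\le1$, filling a *slab* which lies between a minimum and an immediately following maximum. Put $P_\lambda=\widehat P_\lambda\cap X$.

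The curves $\partial P_\lambda$ cut $\partial X$ into upper and lower annuli. An *upper disk* for $P_\lambda$ is a disk embedded in $X$, bounded by an arc of $P_\lambda$ and an arc crossing an upper annulus. Its interior may meet $P_\lambda$. *Lower disks* are defined likewise. We use two facts.

- **(T1)** An upper disk and a lower disk for the same level are never disjoint. This is the basic property of thinness; see [6, §4.A] and [8, Lemma 1.1].
- **(T2)** An upper annulus and a lower annulus never have the same two boundary circles. Otherwise $k$ would have just one maximum and be trivial.

The minimum and maximum provide a lower disk $E_0$ for $P_0$ and an upper disk $E_1$ for $P_1$.

Let $F\subset X$ be a compact surface, possibly one-sided, bounded by meridians of $K$. We take meridians of $K$ and of $k$ to be straight on the flat torus $\partial X$, so that they meet minimally. We may assume that $F$ misses $E_0\cup E_1$. To arrange this, make the arcs $E_i\cap\partial X$ parallel to $\partial F$, and shrink each $E_i$ towards its arc by an ambient isotopy, carrying $f$ along. We also assume that $f|_F$ has only non-degenerate or birth-death critical points.

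A level $P_\lambda$ transverse to $F$ is *high* if an arc of $P_\lambda\cap F$ cuts an upper disk off $F$, and *low* if one cuts off a lower disk. Otherwise it is *neutral*; equivalently, no arc of $P_\lambda\cap F$ is boundary-parallel in $F$. A *transition* is a level with low levels just below it and high levels just above it.

**Lemma 2.1** (Gabai's argument [6]) *If no level is neutral, there is a transition. Every transition contains at least two critical points of $f|_F$. In particular, a surface in general position has a neutral level.*

*Proof.* By (T1), no level is both high and low. Because of $E_0$ and $E_1$, levels near $0$ are not high and levels near $1$ are not low. The first assertion follows.

Suppose a transition $P_\lambda$ has only one critical point $x$. Choose an arc cutting off a lower disk just below it, and one cutting off an upper disk just above it. Both pass by $x$, or else one would persist across the transition. So $x$ is a saddle. By (T2) the two arcs do not converge to the same pair of endpoints, so all four branches of $P_\lambda\cap F$ at $x$ run to $\partial X$.

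The two disks converge to adjacent sectors of this cross. These are a lower and an upper disk for $P_\lambda$, meeting along one branch. Push one off the other by sliding that branch in $P_\lambda$. This contradicts (T1). ∎

### Associated intersection graphs

Let $\widehat Q\subset M$ be a separating sphere which meets $K$, transversally, and put $Q=\widehat Q\cap X$. Each arc of $K-\widehat Q$ is surrounded by an annulus of $\partial X$.

A *Scharlemann disk of length $n\ge1$* for $Q$ is a disk $A$ embedded in $X$ whose interior meets $Q$ transversally in circles. Its boundary consists alternately of $n$ arcs of $Q$, the *edges*, and $n$ arcs crossing one of these annuli in the same direction. We write $\tau(A)$ for the corresponding arc of $K$. Every edge joins the two components of $\partial Q$ at the ends of $\tau(A)$.

Call $A$ *short* if $n=1$ and *long* if $n\geq2$. In the intersection graph on $\widehat P_\lambda$, trivial loops bound short disks and Scharlemann cycles bound long disks. If $A$ is long and its interior misses $Q$, a regular neighbourhood of $\widehat Q\cup N(\tau(A))\cup A$ is a twice-punctured lens space of order $n$; compare [7, Theorem 4.1].

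**Theorem 2.2** (Gordon–Luecke [8]) *Let $k$ be non-trivial.*

1. *If $P_\lambda$ is neutral for $Q$, then it contains a Scharlemann disk for $Q$.*
2. *If $M$ is reducible, then it has a lens space summand.*

In (1), if some arc is boundary-parallel in $P_\lambda$, an outermost one gives a short disk. Otherwise [8, Proposition 2.0.1] gives a long disk, since its other alternative, that the graph on $\widehat Q$ represents all types, is excluded in $S^3$ by [8, §3]. This is the same combinatorial input as in [4]. Part (2) is [8, Theorem 3].

## 3 The generic case

**Proof of Theorem 1.1.** By the hypothesis on $M$, the knot $k$ is non-trivial, and $M$ is irreducible by Theorem 2.2(2).

A trivial tangle can be isotoped to have only maxima, and then has complexity $2s+(2s-2)+\dots+2$. A presentation with a minimum has all these terms and more. It therefore suffices to prove that $T$ is trivial. Suppose it is not.

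If the punctured boundary sphere compresses in $B-T$, cut along the compressing disk. At least one of the two resulting tangles is non-trivial. Keep that one and repeat. We reach a non-trivial tangle $(B_1,T_1)$ whose punctured boundary is incompressible on the inside. No string of $T_1$ has a bridge disk in $B_1$: with one string the tangle would be trivial, and with several the frontier of a neighbourhood of the disk would be a compressing disk.

Shrink $B_1$ slightly away from $\Sigma$, and put $\widehat Q=\partial B_1$. Every arc of $K$ outside $B_1$ meets $\Sigma$.

The surface $Q$ is also incompressible on the outside. Indeed, since $M$ is irreducible, a compressing disk would cut off from $M-\operatorname{int}B_1$ a ball containing some of the outside arcs. An isotopy supported near this ball would pull those arcs into $B_1$, contrary to the minimality of $s$.

By Lemma 2.1 and Theorem 2.2(1), there is a Scharlemann disk $A$ for $Q$. Since $Q$ is incompressible, disk exchanges make the interior of $A$ disjoint from $Q$. There are three cases.

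- If $A$ is long, then $M$ has a lens space summand.
- If $A$ is short and inside $B_1$, it gives a bridge disk for a string of $T_1$.
- If $A$ is short and outside $B_1$, moving $\tau(A)$ across it onto $\widehat Q$ lowers $|K\cap\Sigma|$.

Each is a contradiction. ∎

## 4 Lens space case

For the *standard spine* of $L(p,q)$, the map $\pi$ identifies the two hemispheres of $\partial B$ by a rotation through $2\pi q/p$ followed by a reflection. The equator maps onto the *core* $\kappa$ of $\Sigma$.

A point of $\Sigma-\kappa$ has two preimages, one in each hemisphere. Near a point of $\kappa$, the spine is a book with $p$ cyclically ordered pages. Neighbourhoods in $\partial B$ of the $p$ preimages of that point map homeomorphically onto the $p$ unions of two consecutive pages. In particular, $\pi$ is locally injective.

A string with a single critical point is *inessential* if it has a bridge disk such that $\pi$ embeds the interior of its arc $b$ in $\Sigma-K$. We can then *flatten* the string, that is, isotope it onto $\pi(b)$. An *essential thin presentation* is obtained from a thin presentation by flattening strings, one after another, until none is inessential.

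The components of the intersection of a knot with a spine will be called *contacts*. As long as some string remains, the contacts are points and arcs.

**Lemma 4.1** *Let $p\ge3$, and let $G\subset\Sigma$ be closed. Let $b\subset\partial B$ be an embedded polygonal arc, with ends off the equator, whose interior misses $\pi^{-1}(G)$. Then $b$ can be isotoped, fixing its ends and keeping its interior off $\pi^{-1}(G)$, until $\pi$ embeds its interior.*

*Proof.* Put $b$ in general position. It then crosses the equator transversally at points with distinct images, and $\pi(\operatorname{int}b)$ has finitely many transverse double points.

If there is a double point, $b$ visits both hemispheres. So it has a subarc $c$ running from a preimage $x$ of a double point to a point $z$ of the equator, with no point of either kind in between. Let $c'$ be the other lift of $\pi(c)$, in the opposite hemisphere, with ends $x'$ and $z'$. It misses $\pi^{-1}(G)$ and meets $b$ only at $x'$.

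Push a thin finger of $b$ from $x'$ along $c'$, to slightly beyond $z'$. This removes the double point $\pi(x)$. The images of the two sides of the finger run parallel to $\pi(c)$ and cross nothing.

Near $\pi(z)$, number the pages so that $\pi(c)$ lies in page $0$ and its continuation along $\pi(b)$ lies in page $-1$. The tip of the finger then lies in page $+1$. Since $p\ge3$, pages $+1$ and $-1$ are different, so no double point is created. Induction finishes the proof. ∎

**Proof of Proposition 1.3.** Suppose an essential thin presentation begins with a local maximum. Let $T$ be the tangle of remaining strings, and put $G=K\cap\Sigma$. The string through the first maximum has a bridge disk, with arc $b\subset\partial B$. Any isotopy of $b$ fixing $\partial T$ extends to this disk.

Since $\pi$ is locally injective, each component of $\pi^{-1}(G)$ is a point or an arc, mapped injectively into a contact. Points of $\partial T$ can occur only at its ends.

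No component contains two points of $\partial T$. Such a component would be a lift of a whole contact, with strings attached at both ends. Pushing it into $B$ would remove this contact. Undoing the other flattenings would then leave fewer than $s$ points of $K\cap\Sigma$.

Every arc of $\pi^{-1}(G)$ therefore has an end which is not in $\partial T$. Slide $b$ off each arc over such an end, and off the isolated points. The interior of $b$ now misses $\pi^{-1}(G)$. By Lemma 4.1 the string is inessential, a contradiction. ∎

## 5 Projective space case

Now $\Sigma$ is a projective plane in $\mathbb RP^3$. Let $K$ be as in Proposition 1.4. We must show that $X$ is a solid torus, so suppose that $k$ is non-trivial. If $s=1$, the string is an unknotted arc joining antipodal points, so $K$ is a projective line and $X$ is a solid torus. Hence $s>1$.

All projective planes in $\mathbb RP^3$ are isotopic (see [10]). A contact which is a point or an arc can be perturbed to at most one crossing. Consequently:

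$(*)$ *If a knot isotopic to $K$ meets a projective plane in $m$ disjoint points and arcs, then $m\ge s$.*

**Lemma 5.1** *Let $\widehat Q$ be a sphere meeting $K$ in $2s$ points. Let $A$ be a long disk and $H$ a short disk for $Q$. Then:*

1. *$\tau(A)$ and $\tau(H)$ do not have the same pair of endpoints;*
2. *$A$ meets $H$.*

*Proof.* Surger $\widehat Q$ along subdisks of $A$, innermost first, each time keeping the sphere which contains the edges of $A$. We obtain a sphere $S$ missing the interior of $A$, with $S\cap K\subset\widehat Q\cap K$. Since we are in $\mathbb RP^3$, the length of $A$ is two.

Extend $A$ radially through $N(K)$ to $\tau(A)$. This gives a Möbius band with spanning arc $\tau(A)$, whose boundary cuts $S$ into disks $D_1,D_2$. Put $n_i=|K\cap\operatorname{int}D_i|$. The band and $D_i$ form a projective plane $\Pi_i$ having $n_i+1$ contacts with $K$. So $n_i\ge s-1$ by $(*)$, while $n_1+n_2+2\le2s$. Hence $n_1=n_2=s-1$ and $S\cap K=\widehat Q\cap K$.

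(1) Closing $\tau(A)$ by an arc of $\widehat Q$ gives a loop homotopic to the core of the band, which is non-trivial in $\pi_1(\mathbb RP^3)$. Closing $\tau(H)$ gives a trivial loop. So the two arcs are distinct. As $2s>2$, their pairs of endpoints are distinct.

(2) Suppose $H$ misses $A$. Its edge misses the surgery circles and has its ends on $S$, so it lies in $S$, say in $D_1$. By (1) it joins two different contacts of $K$ with $\Pi_1$. Moving $\tau(H)$ across $H$ onto this edge leaves $s-1$ contacts, contradicting $(*)$. ∎

### A one-parameter family of 2-spheres

Put $R=\Sigma\cap X$. Let $Q_\mu$, $0<\mu\le1$, be the frontiers of nested regular neighbourhoods of $R$, shrinking to $R$ as $\mu\to0$. Each is a sphere with $2s$ holes. The given bridge disk provides a short disk $E$ for $Q_1$, outside these neighbourhoods.

Place the arc $E\cap\partial X$ outside the slab. Place the arcs $E_i\cap\partial X$ away from $E$ and from the neighbourhoods of $R$, which is possible as $s>1$. Shrink $E_0,E_1$ towards their arcs as in Section 2. Then shrink $E$ likewise, carrying the $Q_\mu$ along. Now $E_0\cup E_1$ misses $R$ and all the $Q_\mu$, and $E$ misses all the $P_\lambda$.

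Call a value $\mu$ *long* (respectively *short*) if some $P_\lambda$ transverse to $Q_\mu$ contains a long (respectively short) disk for $Q_\mu$. Both conditions are open.

**Lemma 5.2** *No value is both long and short. The value $1$ is not long. Some value $\mu_0$ is long.*

*Proof.* If $\mu$ were both long and short, the two disks could be taken in different levels $P_\lambda$, and would be disjoint. A long disk for $Q_1$ in the slab would be disjoint from $E$. Both contradict Lemma 5.1(2).

Put $R$ in general position, and choose $P_\lambda$ neutral for $R$ by Lemma 2.1. No arc of $P_\lambda\cap R$ is boundary-parallel in $P_\lambda$ either. Indeed, an outermost one would let us move a string onto $\Sigma$, leaving $s-1$ contacts.

For small $\mu_0$, the arcs of $P_\lambda\cap Q_{\mu_0}$ are parallel in $P_\lambda$ to those of $P_\lambda\cap R$, and are their lifts under the double cover $Q_{\mu_0}\to R$. So none is boundary-parallel in either surface. Theorem 2.2(1) gives a long disk. ∎

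**Proof of Proposition 1.4.** Perturb the family $Q_\mu$, $\mu_0\le\mu\le1$, to be generic in the sense of Cerf [3]. Then $f|_{Q_\mu}$ is Morse with distinct critical values, except at finitely many interior values of $\mu$. At each exception, either one critical point is a birth-death point, alone on its level, or exactly two critical values cross transversally.

Let $t$ be the supremum of the long values. By openness and Lemma 5.2, $t$ is neither long nor short. By Theorem 2.2(1), no level is neutral for $Q_t$. Lemma 2.1 gives a transition $P_{\lambda_0}$ for $Q_t$, containing two critical points $x,y$. Their critical values $c_x(\mu),c_y(\mu)$ cross at $\mu=t$.

Near $(\lambda_0,t)$, the pattern $P_\lambda\cap Q_\mu$ depends only on the signs of $\lambda-c_x(\mu)$ and $\lambda-c_y(\mu)$. The patterns $(-,-)$ and $(+,+)$ are low and high respectively. They occur at $\mu=t$, so in neither does $P_\lambda$ contain a Scharlemann disk.

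The two mixed patterns are neutral, since otherwise a nearby $Q_\mu$ would have a transition with one critical point. In each of them $P_\lambda$ therefore contains a Scharlemann disk. By the definition of $t$ and Lemma 5.2, this disk is long for $\mu<t$ and short for $\mu>t$. After possibly exchanging $x$ and $y$, we have:

| Signs | The pattern contains |
|---|---|
| $(-,-)$ | an arc $a^-$ cutting a lower disk off $Q_\mu$ |
| $(+,+)$ | an arc $a^+$ cutting an upper disk off $Q_\mu$ |
| $(+,-)$ | the edges of a long disk $A$ |
| $(-,+)$ | the edge $b$ of a short disk $H$ |

None of these four objects survives a change of one sign. So each of $a^-,a^+,\partial A,b$ passes by both $x$ and $y$. Thus $x,y$ are saddles in one component $\Gamma$ of $P_{\lambda_0}\cap Q_t$. This graph has at most six *legs*, meaning edges which end on $\partial X$.

The arc $a^\pm$ has both ends on a single component $V^\pm$ of $\partial Q_t$. By (T2), $a^-$ and $a^+$ do not use the same two legs.

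*Suppose there are at most four legs.* If $a^-$ and $a^+$ share no leg, all legs end on $V^-\cup V^+$. If they share one, three legs end on the same circle. In both cases the legs end on at most two components of $\partial Q_t$. So $b$ and an edge of $A$ join the same two components, contradicting Lemma 5.1(1).

*Suppose there are six legs.* Then $\Gamma$ has just one other edge $e$, joining $x$ to $y$. Let $u^\pm$ be the leg connected to $e$ when the sign at $x$ is $\pm$, and define $v^\pm$ likewise at $y$. Then
$$a^-=u^-ev^-,\qquad a^+=u^+ev^+,\qquad b=u^-ev^+ .$$
So $b$ joins $V^-$ to $V^+$. In the pattern $(+,-)$, the graph $\Gamma$ becomes three arcs: $u^+ev^-$, an arc containing $u^-$ which passes only by $x$, and an arc containing $v^+$ which passes only by $y$. The edges of $A$ include the first arc or both of the others. Either way they meet both $V^-$ and $V^+$, again contradicting Lemma 5.1(1). ∎

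**Proof of Theorem 1.2.** By Proposition 1.3, the lens space is $\mathbb RP^3$. Some string of the original thin presentation has a bridge disk: take the first string flattened or, if none was, the string through the first maximum. By Proposition 1.4, $K$ is the core of a Heegaard solid torus, hence a 0-bridge braid. ∎

## 6 Geometric intersection with the spine

The definition of thinness in [4, §2] does not explicitly require $|K\cap\Sigma|=s$, although the later arguments there use this equality. We record what happens under the two other possible readings. Nothing above depends on this section.

**Least complexity among all Morse presentations.** For Theorem 1.1 this gives the same notion. Section 3 provides a presentation of complexity $s(s+1)$, and any presentation with a minimum or with more points on $\Sigma$ has larger complexity.

In Proposition 1.3, minimality was used only to forbid lifting a contact off $\Sigma$. That move also lowers the complexity. Suppose $j$ strings have been flattened and $n$ remain, with complexity $c$. Deleting a string with one critical point from a tangle of $m$ strings lowers the complexity by at least $2m$. So the original complexity is at least $c+\sum_{i=1}^{j}2(n+i)$. Lift the contact to a low minimum, and restore the other flattened strings below it. The new complexity is at most $c+\sum_{i=0}^{j-1}2(n-1+i)$, which is smaller.

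**An arbitrary Morse presentation, thinned only in $M-\Sigma$.** Under this reading Theorem 1.1 is false. Push a finger of $K$ through $\Sigma$, along a knotted arc of $B$, and through $\Sigma$ again; the tangle acquires knotted strings.

As for Theorem 1.2, the first maximum of an essential thin presentation is taken in [4, §4] to be essential already in the thin presentation. It lies below all minima, so its string has a bridge disk. For $p\ge3$, Lemma 4.1 with $G$ the finite set $K\cap\Sigma$ shows that no such essential maximum exists.

For $p=2$, the argument of Section 5 does require minimal intersection. Under these two other readings, that case of Theorem 1.2 follows instead from the theorem of Kronheimer, Mrowka, Ozsváth and Szabó [9] that no surgery on a non-trivial knot in $S^3$ gives $\mathbb RP^3$.
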